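\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{customthm}{Theorem}
\renewcommand{\thecustomthm}{\Alph{customthm}}
\newtheorem*{customcon}{Convention}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Op}{\mathsf{Op}}
\newcommand{\RelOp}{\mathsf{RelOp}}
\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\sdSet}{\mathsf{sdSet}}
\newcommand{\Opinfty}{\mathcal{O}\mathsf{p}_{\infty}}
\newcommand{\Den}{\mathbf{\Omega}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Inv}{\operatorname{Inv}}
\DeclareMathOperator*{\colim}{colim}
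\newcommand{\Gr}{{\textstyle\int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc.eq}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\from}{\colon}

\begin{document}
\title{A short proof that relative operads model $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{relative operads, localization, dendroidal sets, Grothendieck construction}
\subjclass[2020]{18N70, 18N55, 18M60}

\begin{abstract}
Arakawa, Carmona and Pratali proved that inverting unary operations identifies the homotopy theory of relative operads with that of $\infty$-operads. We give a short, direct proof. The inverse equivalence sends a dendroidal set to the Grothendieck construction of its diagram of trees.
\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Relative operads} describe homotopy coherent algebraic structures by strict, discrete data. A relative operad $(\cO,S)$ consists of an ordinary operad $\cO$ and a replete subcategory $S$ of its category of unary operations. Inverting the operations in $S$, coherently and universally, yields an $\infty$-operad $L(\cO,S)$, called the \textbf{localization}. The maps of relative operads that $L$ turns into equivalences are the \textbf{local equivalences}.

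For categories, such a description loses nothing. Every $\infty$-category arises from a relative category, by the delocalization theorem of Joyal and Stevenson \cite{Ste17}, and the two homotopy theories agree, by work of Barwick and Kan \cite{BK12a,BK12b}. Pratali \cite{Pra25} extended the first result to operads. Arakawa, Carmona and Pratali \cite[Theorem A]{ACP25} then extended the second, and our purpose is to give a simpler proof of their theorem:

\begin{customthm}[Theorem \ref{thm:main}]\label{thm:intro}
The functor $L$ induces an equivalence of $\infty$-categories
\[
\RelOp[\loc^{-1}]\xrightarrow{\ \sim\ }\Opinfty .
\]
\end{customthm}

The proof rests on one construction. A dendroidal set $X$ is the colimit of its dendrices $T\to X$, and each tree $T$ is an ordinary operad. Instead of gluing these operads, we form their Grothendieck construction $\Gr X$. A color of $\Gr X$ is a dendrex with a chosen edge, and evaluation at that edge gives a map $\pi$ from the nerve of $\Gr X$ to $X$. When $X$ is a tree, it has a terminal dendrex, which makes $\pi$ a deformation retraction and hence a localization. The general case follows because each value of the nerve of $\Gr X$ is a disjoint union of values of $X$. A zigzag of three natural maps then shows that $\Gr$ is inverse to $L$.

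\subsection*{Relation with other works}

The proof in \cite{ACP25} has two parts. It compares a strict and an invariant notion of relative $\infty$-operad by computing derived mapping spaces, and it invokes the main theorem of \cite{Pra25}. We use neither. Relative $\infty$-operads do not appear below, and the delocalization theorem that we need (Theorem \ref{thm:deloc}) is proved in full. Our inputs from operad theory are the three foundational facts of Cisinski and Moerdijk listed in Subsection \ref{subsec:dendroidal}. We do not revisit the application to Lurie's operadic nerve given in \cite{ACP25}.

The closest earlier work is \cite{Pra25}. The plan of treating representables by a homotopy and then passing to colimits is Stevenson's, and Pratali adapted it to trees. What differs here is the operad. Her operad of elements, whose construction she describes as the core of her proof, has the dendrices as colors and evaluates them at the root. We let the distinguished edge vary. The homotopy is then supplied by a terminal object, and no combinatorics of faces, subtrees or forests is needed. The resulting theorem holds for all dendroidal sets, whereas that of \cite{Pra25} is stated for normal ones.

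The idea that a Grothendieck construction models a homotopy colimit is Thomason's \cite{Tho79}, although we do not use his theorem. The pushout in Proposition \ref{prop:pushout} is the usual model of a localization, and appears for normal dendroidal sets in \cite{Pra25}. From \cite{ACP25} we take the observation that a natural delocalization map, restricted to nerves, is a map of ordinary operads. General criteria for operadic localization have since been developed in \cite{ACP26}; they are not needed here.

\subsection*{Organization of the paper}

Section \ref{sec:prelims} collects standard material on dendroidal sets and localization. Section \ref{sec:main} constructs $\Gr X$, shows that it localizes to $X$, and proves Theorem \ref{thm:intro}.

\begin{customcon}
Operads are colored, symmetric and set-valued, and may have nullary operations. Localizations of categories are taken in the $\infty$-categorical sense. The symbol $\Map$ always denotes a mapping space of $\Opinfty$.
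\end{customcon}

\section{Preliminaries}\label{sec:prelims}

This section fixes notation and puts some standard facts in the form in which we use them.

\subsection{Dendroidal sets and $\infty$-operads}\label{subsec:dendroidal}

Let $\Den\subset\Op$ be a skeleton of the Moerdijk--Weiss category of trees \cite{MW07}. A tree is identified with the free operad whose colors are its edges and whose generators are its vertices. This operad has at most one operation with given inputs $e_1,\dots,e_n$ and output $e$. We write $(e_1,\dots,e_n)\le e$ when it has one.

Dendroidal sets are presheaves of sets on $\Den$. The nerve $N\from\Op\to\dSet$ is fully faithful, and we write $T$ for the nerve of a tree $T$. A \textbf{dendrex} of $X$ is a map $x\from T\to X$, and the dendrices form a category $\Den/X$. Simplicial sets are regarded as dendroidal sets supported on the linear trees, and $UX$ is the restriction of $X$ to linear trees. An \textbf{arrow} of $X$ is a map $\Delta^1\to X$; the arrows of $N\cO$ are the unary operations of $\cO$. The tensor product $\otimes$ of dendroidal sets has unit $\Delta^0$ and extends the product of simplicial sets, and the left adjoint of $N$ carries it to the Boardman--Vogt tensor product \cite[\S1]{CM13}.

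We use the following three facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} \cite[Theorem 2.4]{CM11} There is a model structure on $\dSet$ whose cofibrations are the normal monomorphisms and whose fibrant objects are the dendroidal inner Kan complexes. Its cofibrant objects are called normal. Trees are normal, and so is any dendroidal set that maps to a normal one. We put $\Opinfty=\dSet[\mathrm{weq}^{-1}]$.

\item\label{D2} \cite[Definition 6.2 and Corollary 6.7]{CM13} The category $\sdSet$ of simplicial presheaves on $\Den$ has a \emph{complete Segal} model structure, which is a left Bousfield localization of a model structure with treewise weak equivalences. The inclusion $\dSet\to\sdSet$ is a left Quillen equivalence for it.

\item\label{D3} \cite[6.8]{CM11}, \cite[3.1 and Proposition 3.3]{CM13} Let $X$ be normal and $Q$ fibrant. Then $\Map(X,Q)$ is the Kan complex whose $n$-simplices are the maps $X\otimes\Delta^n\to Q$ whose restriction along each $\Delta^0\to X$ lands in the maximal Kan complex of the quasicategory $UQ$.
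\end{enumerate}

\begin{rem}
Theorem \ref{thm:intro} does not depend on the model of $\infty$-operads: the comparison functors recalled in \cite[\S1.2]{ACP25} are compatible with the nerves of ordinary operads, and localization is defined by a universal property. The proof in \cite{ACP25} also works with dendroidal sets.
\end{rem}

Let $\PSh(\Den)$ be the $\infty$-category of presheaves of spaces on $\Den$. It contains $\dSet$ as a full subcategory closed under limits. By the density of representables \cite[Lemma 5.1.5.3]{HTT}, every dendroidal set $X$ satisfies
\begin{equation}\label{eq:density}
X\simeq\colim_{(T,x)\in\Den/X}T\qquad\text{in }\PSh(\Den).
\end{equation}

\begin{prop}\label{prop:colim}
The functor $\dSet\to\Opinfty$ extends to a functor $\PSh(\Den)\to\Opinfty$ that preserves colimits.
\end{prop}

\begin{proof}
Let $\mathcal{L}$ be the $\infty$-category underlying the complete Segal model structure. By \ref{D2}, the localization $\ell\from\PSh(\Den)\to\mathcal{L}$ is a left adjoint, and $\ell|_{\dSet}$ inverts trivial cofibrations and weak equivalences between normal objects.

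It also inverts every trivial fibration $p\from Y\to X$. Indeed, colimits in $\PSh(\Den)$ are stable under pullback, so by \eqref{eq:density} the map $p$ is the colimit of the maps $Y\times_XT\to T$. These are trivial fibrations between normal objects.

Hence $\ell|_{\dSet}$ inverts all weak equivalences. The induced functor $\Opinfty\to\mathcal{L}$ is the derived functor of the Quillen equivalence in \ref{D2}. Composing $\ell$ with its inverse gives the extension.
\end{proof}

\subsection{Localization}

\begin{defn}
Let $X$ be a dendroidal set. For a morphism $u\from X\to Q$ of $\Opinfty$, let $\Inv(u)$ be the set of arrows of $X$ that $u$ sends to equivalences. For a set $S$ of arrows of $X$, let $\Map^S(X,Q)\subset\Map(X,Q)$ be the union of the components on which $S\subset\Inv(u)$. We call $u$ a \textbf{localization at $S$} if precomposition with $u$ induces an equivalence
\[
\Map(Q,P)\xrightarrow{\ \sim\ }\Map^S(X,P)
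\]
for every $P\in\Opinfty$. We call $u$ a \textbf{localization} if this holds for some $S$.
\end{defn}

A localization $u$ at $S$ is also a localization at $\Inv(u)$, since every map that inverts $S$ factors through $u$. If $X=N\cO$, then $\Inv(u)$ is closed under composition and contains all isomorphisms, so $(\cO,\Inv(u))$ is a relative operad.

Let $J$ be the nerve of the groupoid with two objects and one isomorphism between them.

\begin{prop}\label{prop:pushout}
For a set $S$ of arrows of a dendroidal set $X$, the map
\[
\gamma\from X\longrightarrow\Lambda(X,S):=X\amalg_{\coprod_S\Delta^1}\textstyle\coprod_SJ
\]
is a localization at $S$.
\end{prop}

\begin{proof}
Coproducts and pushouts along monomorphisms in $\dSet$ are also colimits in $\PSh(\Den)$, and hence in $\Opinfty$ by Proposition \ref{prop:colim}. So $\Map(\Lambda(X,S),P)\to\Map(X,P)$ is a pullback of a product of copies of $\Map(J,P)\to\Map(\Delta^1,P)$. For fibrant $P$, the last map is $\Fun(J,UP)^{\simeq}\to\Fun(\Delta^1,UP)^{\simeq}$ by \ref{D3}. This is an equivalence onto the components formed by the equivalences of $UP$.
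\end{proof}

\begin{defn}
Let $\RelOp$ be the category of relative operads and of operad maps preserving the chosen subcategories. We write $\Lambda(\cO,S)$ for $\Lambda(N\cO,S)$, and define $L$ to be the composite
\[
\RelOp\xrightarrow{\ \Lambda\ }\dSet\longrightarrow\Opinfty .
\]
The maps inverted by $L$ form the subcategory $\loc$ of local equivalences.
\end{defn}

\begin{rem}\label{rem:yoneda}
The object $L(\cO,S)$ corepresents the subfunctor $\Map^S(N\cO,-)$ of $\Map(N\cO,-)$, naturally in $(\cO,S)$. So $L$ agrees with the localization functor of \cite{ACP25}, and the Yoneda lemma gives the following.
\begin{enumerate}[label=(\alph*)]
\item If $c\mapsto(\cO_c,S_c)$ is a diagram in $\RelOp$ and $N\cO_c\to Q_c$ is a localization at $S_c$, natural in $c$, then $L(\cO_c,S_c)\simeq Q_c$ naturally in $c$.
\item A map $f\from(\cO,S)\to(\cO',S')$ is a local equivalence if there is a localization $u$ at $S'$ such that $u\circ Nf$ is a localization at $S$.
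\end{enumerate}
\end{rem}

A \textbf{natural transformation} $\theta\from f\Rightarrow g$ between operad maps $\cO\to\cP$ is a family of unary operations $\theta_c\from f(c)\to g(c)$ such that $\theta_c\circ f(p)=g(p)\circ(\theta_{c_1},\dots,\theta_{c_n})$ for every $p\in\cO(c_1,\dots,c_n;c)$.

\begin{prop}\label{prop:homotopy}
If a morphism $u\from N\cP\to Q$ of $\Opinfty$ inverts every $\theta_c$, then $u\circ Nf\simeq u\circ Ng$.
\end{prop}

\begin{proof}
The transformation $\theta$ is a map $\cO\otimes_{BV}[1]\to\cP$, or equivalently a map $N\cO\otimes\Delta^1\to N\cP$. Take $Q$ fibrant, and choose a weak equivalence $X\to N\cO$ with $X$ normal. Then $X\otimes\Delta^1$ is normal, because it maps to $X$. So the composite $X\otimes\Delta^1\to N\cP\to Q$ is represented by a map of dendroidal sets. By the hypothesis and \ref{D3}, that map is a path in $\Map(X,Q)\simeq\Map(N\cO,Q)$. Its endpoints represent $u\circ Nf$ and $u\circ Ng$.
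\end{proof}

\section{Main Result}\label{sec:main}

We now attach to each dendroidal set an ordinary operad that localizes to it (Theorem \ref{thm:deloc}), and deduce the equivalence (Theorem \ref{thm:main}).

\subsection{The operad of pointed dendrices}

\begin{defn}
For a dendroidal set $X$, let $\Gr X$ be the following operad. A color is a triple $(T,x,e)$, where $x\from T\to X$ is a dendrex and $e$ is an edge of $T$. An operation
\[
\bigl((T_1,x_1,e_1),\dots,(T_n,x_n,e_n)\bigr)\longrightarrow(T,x,e)
\]
is a family of maps $\alpha_i\from T_i\to T$ in $\Den$ such that
\[
x\alpha_i=x_i\ \text{ for all }i,\qquad(\alpha_1e_1,\dots,\alpha_ne_n)\le e .
\]
Permutations reindex the family. The composite of $(\alpha_i)_i$ with operations $(\beta_{ij})_j$ is $(\alpha_i\beta_{ij})_{i,j}$; it satisfies the second condition because each $\alpha_i$ is a map of operads. Postcomposition of dendrices makes $\Gr$ a functor $\dSet\to\Op$.

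Let $W_X$ be the set of unary operations $\alpha\from(T',x',e')\to(T,x,e)$ with $\alpha e'=e$. These sets are preserved by the maps $\Gr X\to\Gr Y$ induced by maps $X\to Y$.
\end{defn}

\begin{prop}\label{prop:nerve}
For every dendroidal set $X$, the canonical map
\[
\colim_{(T,x)\in\Den/X}N\Gr T\longrightarrow N\Gr X
\]
is an equivalence in $\PSh(\Den)$. Hence $N\Gr X$ is also the colimit of this diagram in $\dSet$ and in $\Opinfty$.
\end{prop}

\begin{proof}
Fix a tree $R$ with root $r$. Since $R$ is free on its vertices, a map $R\to\Gr X$ consists of a color $(T_d,x_d,e_d)$ for each edge $d$ and, for each vertex with inputs $d_1,\dots,d_n$ and output $d$, maps $\alpha_{d_i}\from T_{d_i}\to T_d$ such that
\[
x_{d_i}=x_d\alpha_{d_i},\qquad(\alpha_{d_1}e_{d_1},\dots,\alpha_{d_n}e_{d_n})\le e_d .
\]
Each edge is joined to $r$ by a unique path. So the equations on the left say exactly that $x_r$ can be chosen freely and determines all other $x_d$. The remaining data $(T_d,e_d,\alpha_d)$, subject to the condition on the right, form a set $A_R$ that does not depend on $X$. Writing $T(a)$ for the tree $T_r$ in $a\in A_R$, we obtain a bijection
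\[
(N\Gr X)(R)\cong\coprod_{a\in A_R}X(T(a)),
\]
natural in $X$. Colimits in $\PSh(\Den)$ are computed treewise and commute with coproducts. So evaluating \eqref{eq:density} at $T(a)$ and summing over $a$ proves the first claim at $R$. The second claim follows because $\dSet$ is full in $\PSh(\Den)$, and from Proposition \ref{prop:colim}.
\end{proof}

For a tree $T$, the rule $(T',x,e)\mapsto x(e)$ defines a map of operads $\pi_T\from\Gr T\to T$, natural in $T$. Indeed, applying $x$ to $(\alpha_1e_1,\dots,\alpha_ne_n)\le e$ gives $(x_1e_1,\dots,x_ne_n)\le xe$, and parallel operations of $T$ are equal. By Proposition \ref{prop:nerve}, taking colimits extends these maps to a map
\[
\pi_X\from N\Gr X\longrightarrow X,
\]
natural in $X\in\dSet$.

\begin{rem}\label{rem:arrows}
An arrow $\alpha\from(T',x',e')\to(T,x,e)$ of $\Gr X$ is the image under $\Gr x$ of the arrow $\alpha\from(T',\alpha,e')\to(T,\id,e)$ of $\Gr T$. So $\pi_X$ sends it to the image under $x$ of the arrow $\alpha e'\to e$ of $T$. In particular:
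\begin{enumerate}[label=(\alph*)]
\item Each element of $W_X$ comes from $W_T$ for some dendrex $T\to X$, and $\pi_X$ sends it to a degenerate arrow.
\item The map $\pi_X$ is surjective on arrows, since $x\from\Delta^1\to X$ is the image of the arrow $(\Delta^1,x,0)\to(\Delta^1,x,1)$ given by $\alpha=\id$.
\end{enumerate}
\end{rem}

\subsection{Delocalization}

\begin{thm}\label{thm:deloc}
For every dendroidal set $X$, the map $\pi_X$ is a localization at $W_X$. Moreover, if $u\from X\to Q$ is a localization, then so is $u\pi_X$.
\end{thm}

\begin{proof}
Suppose first that $X$ is a tree $T$. Define $\sigma\from T\to\Gr T$ by $\sigma(e)=(T,\id,e)$, sending each operation to a family of identity maps. Then $\pi_T\sigma=\id$. The arrows
\[
x\from(T',x,e)\longrightarrow(T,\id,xe)
\]
lie in $W_T$ and form a natural transformation $\id\Rightarrow\sigma\pi_T$. Naturality holds because parallel operations with output $(T,\id,xe)$ are equal: each $\alpha_i$ is forced to be $x_i$.

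Let $\gamma\from N\Gr T\to P$ be a localization at $W_T$, and factor $\pi_T\simeq\bar\pi\gamma$ in $\Opinfty$. (We omit $N$ on maps.) Then $\bar\pi(\gamma\sigma)\simeq\id_T$. Proposition \ref{prop:homotopy} gives
\[
(\gamma\sigma)\bar\pi\gamma\simeq\gamma\sigma\pi_T\simeq\gamma,
\]
so $(\gamma\sigma)\bar\pi\simeq\id_P$ by the universal property of $\gamma$. Thus $\bar\pi$ is an equivalence, and $\pi_T$ is a localization at $W_T$.

Now let $X$ be arbitrary, and let $P\in\Opinfty$. By Proposition \ref{prop:nerve}, the space $\Map(N\Gr X,P)$ is the limit of the spaces $\Map(N\Gr T,P)$ over the dendrices of $X$. By Remark \ref{rem:arrows}(a), a map inverts $W_X$ if and only if its restriction along each dendrex inverts $W_T$. This gives the last equivalence in
\[
\Map(X,P)\simeq\lim_{(T,x)}\Map(T,P)\simeq\lim_{(T,x)}\Map^{W_T}(N\Gr T,P)\simeq\Map^{W_X}(N\Gr X,P).
\]
The first comes from \eqref{eq:density} and Proposition \ref{prop:colim}, and the second from the case of trees. By naturality of $\pi$, the composite is precomposition with $\pi_X$. So $\pi_X$ is a localization at $W_X$.

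Finally, let $u$ be a localization at $S$. By Remark \ref{rem:arrows}(b), a map $v\from X\to P$ inverts $S$ if and only if $v\pi_X$ inverts $\pi_X^{-1}(S)$. Hence $u\pi_X$ is a localization at $W_X\cup\pi_X^{-1}(S)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:intro}}

\begin{thm}\label{thm:main}
The functor $\bar L\from\RelOp[\loc^{-1}]\to\Opinfty$ induced by $L$ is an equivalence. Its inverse is induced by
\[
F\from\dSet\longrightarrow\RelOp,\qquad F(X)=\bigl(\Gr X,\Inv(\pi_X)\bigr).
\]
\end{thm}

\begin{proof}
Naturality of $\pi$ shows that $F$ is a functor. Theorem \ref{thm:deloc} and Remark \ref{rem:yoneda}(a) give a natural equivalence $LF(X)\simeq X$. So $F$ carries weak equivalences to local equivalences, and the induced functor $\bar F\from\Opinfty\to\RelOp[\loc^{-1}]$ satisfies $\bar L\bar F\simeq\id$.

The other composite $\bar F\bar L$ is induced by $F\Lambda\from\RelOp\to\RelOp$. It therefore suffices to connect $F\Lambda$ to the identity by natural local equivalences. Given $(\cO,S)$, let $\gamma\from N\cO\to Y=\Lambda(\cO,S)$ be the map of Proposition \ref{prop:pushout}. Since $N$ is fully faithful, $\pi_{N\cO}$ is the nerve of a map of operads $\varepsilon\from\Gr N\cO\to\cO$. Put
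\[
v=\gamma\circ N\varepsilon=\pi_Y\circ N\Gr\gamma\from N\Gr N\cO\longrightarrow Y .
\]
We obtain maps of relative operads
\begin{equation}\label{eq:zigzag}
(\cO,S)\xrightarrow{\ \id\ }(\cO,\Inv(\gamma))\xleftarrow{\ \varepsilon\ }\bigl(\Gr N\cO,\Inv(v)\bigr)\xrightarrow{\ \int\gamma\ }F(Y),
\end{equation}
natural in $(\cO,S)$ because $\gamma$ and $\pi$ are natural. From left to right, the nerves of the four operads map to $Y$ by $\gamma$, $\gamma$, $v$ and $\pi_Y$, compatibly with the zigzag. Each of these four maps is a localization at the chosen subcategory, by Proposition \ref{prop:pushout} for the first two and by Theorem \ref{thm:deloc} for the last two. By Remark \ref{rem:yoneda}(b), the three maps in \eqref{eq:zigzag} are local equivalences. Hence $\bar F\bar L\simeq\id$.
\end{proof}

\begin{rem}
The operad $\Gr X$ is always $\Sigma$-free, because the edges $\alpha_1e_1,\dots,\alpha_ne_n$ attached to an operation are distinct. So $F$ takes values in $\Sigma$-free relative operads, and \eqref{eq:zigzag} stays among them when $\cO$ is $\Sigma$-free. The same proof therefore shows that $\Sigma$-free relative operads already model $\infty$-operads.
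\end{rem}

\begin{thebibliography}{ACP26}

\bibitem[ACP25]{ACP25}
K.~Arakawa, V.~Carmona, and F.~Pratali, \emph{Relative operads model $\infty$-operads}, arXiv:2512.16374, 2025.

\bibitem[ACP26]{ACP26}
K.~Arakawa, V.~Carmona, and F.~Pratali, \emph{Relative dendroidal Rezk nerve and applications}, arXiv:2606.11895, 2026.

\bibitem[BK12a]{BK12a}
C.~Barwick and D.~M.~Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. \textbf{23} (2012), 42--68.

\bibitem[BK12b]{BK12b}
C.~Barwick and D.~M.~Kan, \emph{A characterization of simplicial localization functors and a discussion of DK equivalences}, Indag. Math. \textbf{23} (2012), 69--79.

\bibitem[CM11]{CM11}
D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal sets as models for homotopy operads}, J. Topol. \textbf{4} (2011), 257--299.

\bibitem[CM13]{CM13}
D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads}, J. Topol. \textbf{6} (2013), 675--704.

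\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol.~170, Princeton University Press, 2009.

\bibitem[MW07]{MW07}
I.~Moerdijk and I.~Weiss, \emph{Dendroidal sets}, Algebr. Geom. Topol. \textbf{7} (2007), 1441--1470.

\bibitem[Pra25]{Pra25}
F.~Pratali, \emph{The root functor}, arXiv:2505.14288, 2025.

\bibitem[Ste17]{Ste17}
D.~Stevenson, \emph{Covariant model structures and simplicial localization}, North-West. Eur. J. Math. \textbf{3} (2017), 141--203.

\bibitem[Tho79]{Tho79}
R.~W.~Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979), 91--109.

\end{thebibliography}

\end{document}
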